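\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\def\C{{\mathbb C}}
\def\g{\mathfrak g}
\def\k{\mathfrak k}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\spl{\mathfrak{sp}}
\def\al{\alpha}
\def\la{\lambda}
\def\hU{\widehat U}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}

\title{Cartan subalgebras of finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The highest weight theory of Brundan, Goodwin and Kleshchev realizes the ``Cartan part'' $U(\g_0,e)$ of a finite $W$-algebra $U(\g,e)$ as a subquotient. We determine when it lifts to a filtered subalgebra, for all nilpotent orbits in classical types and for all but thirteen orbits in exceptional types. For instance, it lifts for every orbit of standard Levi type in types B and C, but not for every such orbit in type $\mathrm D_4$.
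\end{abstract}

\maketitle

\section{Introduction}

Let $e$ be a nilpotent element in the Lie algebra $\g$ of a connected complex reductive group $G$. The finite $W$-algebra $U(\g,e)$ is a filtered quantization of the Slodowy slice at $e$; see \cite{P1,GG}. A basic tool in its representation theory is the highest weight theory of Brundan, Goodwin and Kleshchev \cite{BGK}. Let $\g_0$ be a minimal Levi subalgebra containing $e$, let $\t^e$ be its center, and let $U(\g,e)_0$ be the zero weight space of $\t^e$ in $U(\g,e)$. The main result \cite[Theorem 4.3]{BGK} attaches to each parabolic $\q$ with Levi factor $\g_0$ a surjective homomorphism
$$
\pi:U(\g,e)_0\twoheadrightarrow U(\g_0,e)
$$
whose kernel $U(\g,e)_{0,\sharp}$ annihilates all highest weight vectors. Losev \cite{L3} extended this to larger Levi subalgebras and proved the conjectures of \cite{BGK}.

For $e=0$ the map $\pi$ is the Harish-Chandra projection, which is split by the inclusion $U(\g_0)\subseteq U(\g)$. It is pointed out in \cite[$\S$4.1]{BGK} that no such inclusion is apparent in general. The aim of this article is to strengthen their theorem to a splitting wherever that is possible. We call a subalgebra $H\subseteq U(\g,e)_0$ a {\em Cartan subalgebra} if $\pi$ restricts to an isomorphism $H\cong U(\g_0,e)$ of algebras with Kazhdan filtrations.

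Cartan subalgebras exist trivially if $e$ is zero or distinguished. They exist in type A thanks to the shifted Yangian presentation of Brundan and Kleshchev \cite{BK1,BK2}, and for minimal nilpotent elements by Premet's presentation \cite{P2}. Presentations by twisted Yangians are available for many orbits in the other classical types \cite{Br,LPTTW}, but we know of no earlier general result on splitting $\pi$ outside type A, and of no earlier counterexample.

\begin{Theorem}\label{A}
Let $\g=\so_N$ or $\spl_N$, and write the Jordan type of $e$ as
$$
(a_1,a_1,\dots,a_r,a_r,b_1,\dots,b_k)\qquad\text{with }b_1>\cdots>b_k.
$$
Then $U(\g,e)$ has a Cartan subalgebra if and only if one of the following holds:
\begin{enumerate}
\item[(1)] $k\leq 1$;
\item[(2)] $a_i\geq b_1$ for all $i$;
\item[(3)] $k=2$, $b_2=1$, and each $a_i$ is either $1$ or at least $b_1$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{B}
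Let $\g$ be exceptional and $e$ not distinguished. Exclude the thirteen orbits with the following Bala--Carter labels:
$$
\begin{array}{ll}
E_6:&A_3,\ D_4;\\
E_7:&A_3,\ (A_3+A_1)'',\ D_4,\ (A_5)'',\ D_5,\ D_5+A_1,\ E_6;\\
E_8:&A_3,\ D_4,\ D_5,\ E_6.
\end{array}
$$
Then $U(\g,e)$ has a Cartan subalgebra precisely in the following cases:
\begin{enumerate}
\item[(1)] all orbits in $G_2$, and all orbits in $F_4$ except $\widetilde A_2+A_1$ and $C_3(a_1)$;
\item[(2)] $0$, $A_1$, $2A_1$, $A_2$, $A_2+A_1$, $A_2+2A_1$, $2A_2$, $A_4$, $A_4+A_1$ in $E_6$, $E_7$ and $E_8$;
\item[(3)] $D_5$ in $E_6$;
\item[(4)] $(3A_1)''$, $A_2+3A_1$, $A_4+A_2$, $A_6$ in $E_7$;
\item[(5)] $A_4+2A_1$, $A_4+A_2$, $A_4+A_2+A_1$, $A_6$, $A_6+A_1$ in $E_8$.
\end{enumerate}
\end{Theorem}

We do not decide the thirteen excluded cases. Also, the negative statements concern splittings that respect the filtration; we make no claim about other splittings.

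A Cartan subalgebra gives a decomposition $U(\g,e)_0=H\oplus U(\g,e)_{0,\sharp}$, and a PBW basis $\{F^{\mathbf a}H^{\mathbf b}E^{\mathbf c}\}$ of $U(\g,e)$ in which the middle factors span a subalgebra. Recall that $e$ is of {\em standard Levi type} if it is regular in $\g_0$; in types B and C this is condition (1) of Theorem~\ref{A}. Then $H$ is commutative, and its spectrum is the set of highest weights of \cite{BGK}. So the generalized eigenspaces of $H$ define formal characters for modules in category $\mathcal O(e)$, in the spirit of \cite{BK2}. By triangularity the characters of the irreducible modules are linearly independent, which fails in general for characters with respect to $\t^e$.

Here is an outline. Section 2 contains a criterion for recognizing Cartan subalgebras. In Section 3 we construct them one factor of $\g_0$ at a time, using Losev's quantum slices and commuting Hamiltonians from integrable systems. In Section 4 we find two obstructions by studying the normal bundle of the slice for $\g_0$ in the slice for $\g$. One comes from integrality of Chern classes, the other from complete intersections. The two theorems are deduced in Section 5. The ground field is always $\C$.

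\section{The Cartan subquotient}

We begin with standard facts from \cite{GG,P2,BGK}.

\subsection{Notation}\label{snot}
Identify $\g$ with $\g^*$ by an invariant form $(.|.)$, and choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\g_0$. Let $\g(j)$ be the $j$-eigenspace of $\ad h$ and $\n:=\bigoplus_{j<0}\g(j)$. Let $\m$ be the sum of $\bigoplus_{j\leq-2}\g(j)$ and a Lagrangian subspace of $\g(-1)$, and put $\m_\chi:=\{y-(e|y)\mid y\in\m\}$. Then
$$
U(\g,e)=(U(\g)/U(\g)\m_\chi)^{\m},
$$
which is canonically independent of the Lagrangian. The Kazhdan filtration puts $\g(j)$ in degree $j+2$. Restriction of symbols identifies $\gr U(\g,e)$ with $\C[S]$, where $S:=e+\g^f$.

The reductive centralizer $\g^e\cap\g^f$ acts on $U(\g,e)$ by inner derivations, through a Lie algebra embedding which sends $y$ to an element with symbol $(y|.)$; see \cite[Theorem 3.3]{BGK}. The natural homomorphism $U(\g)^\n\to U(\g,e)$ is equivariant for this action. If $u\in U(\g)^\n$ is an $\ad h$-eigenvector, its Kazhdan symbol is its usual PBW symbol.

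For $z\in S$ we have $\g=\g^f\oplus[z,[f,\g]]$. So for $\psi\in\C[S]$ there is a unique polynomial map $y_\psi:S\to\g$ such that $y_\psi(z)$ represents the covector $d\psi(z)$ and $[z,y_\psi(z)]\in\g^f$. By \cite[$\S$3]{GG}, the Hamiltonian vector field of $\psi$ is
\begin{equation}\label{ham}
z\mapsto[z,y_\psi(z)].
\end{equation}

Let $G_0$ and $T^e$ be the connected subgroups with Lie algebras $\g_0$ and $\t^e$. Write $\g=\g_0\oplus\bigoplus_{\al\in\Phi^e}\g_\al$ for the $\t^e$-weight decomposition. The fixed locus of $T^e$ in $S$ is the Slodowy slice $S_0=e+\g_0^f$. The map $\pi$ is defined in \cite[$\S$4.1]{BGK} by deleting the PBW monomials that involve vectors of non-zero weight, then shifting by a character. Hence it is filtered, and $\gr\pi$ is the restriction map $\C[S]^{T^e}\to\C[S_0]$.

\subsection{Recognizing Cartan subalgebras}

\begin{Lemma}\label{crit}
Let $H$ be a filtered algebra such that $\gr H$ is a polynomial algebra on $\dim\g_0^e$ generators of positive degree, and let $\varphi:H\to U(\g,e)_0$ be a filtered homomorphism. If the images of the generators in $\C[S]$ have linearly independent differentials at $e$, then $\varphi(H)$ is a Cartan subalgebra.
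\end{Lemma}

\begin{proof}
The differentials are $T^e$-invariant, so they restrict to a basis of $(\g_0^f)^*$. By the graded Nakayama lemma, $\gr(\pi\varphi)$ is an isomorphism. Hence $\pi\varphi$ is an isomorphism of filtered algebras.
\end{proof}

In particular the notion of Cartan subalgebra does not depend on $\q$. Existence is preserved by direct sums of Lie algebras. It is also unaffected by the center of $\g$, since every Cartan subalgebra contains the degree two filtered piece $\C\oplus\t^e$ of $U(\g,e)_0$.

\begin{Lemma}\label{one}
Suppose $e$ is regular in $\g_0$, and $\C[\g_0]^{G_0}$ is generated by $\t^e$, the image of $\C[\g]^G$, and one more homogeneous element. Then $U(\g,e)$ has a Cartan subalgebra.
\end{Lemma}

\begin{proof}
By Kostant's theorem $\C[S_0]=\C[\g_0]^{G_0}$. Choose free homogeneous generators among the given elements. Lift them to $\t^e$, to the image of the center $Z(\g)$ of $U(\g)$, and arbitrarily to $U(\g,e)_0$, respectively. The lifts commute, so Lemma~\ref{crit} applies.
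\end{proof}

\section{Construction of Cartan subalgebras}

The main result of this section is the induction step, Theorem~\ref{stages}. It is a form of reduction by stages; compare \cite{GJ} and the argument with iterated slices in \cite[$\S$3.2]{L2}. Its dimension condition also occurs in \cite{FJLS}.

\subsection{Quantum slices}
Let $U_\hbar(\g):=T(\g)[\hbar]/(xy-yx-\hbar^2[x,y])$, the Rees algebra of the Kazhdan filtration. Let $\hU$ be its completion at the ideal generated by $\hbar$ and all $x-(e|x)$ for $x\in\g$. Then $\hU/\hbar\hU$ is the algebra of formal functions on $\g$ at $e$, so each $u\in\hU$ has a differential $du\in\g$ at $e$. Put $\{u,v\}:=\hbar^{-2}[u,v]$. The torus $T^e\times\C^\times$ acts on $\hU$, the second factor through the Kazhdan grading with $\deg\hbar=1$. We call its eigenvectors {\em homogeneous}.

A {\em Darboux system} of size $2n$ consists of homogeneous elements $p_1,q_1,\dots,p_n,q_n$ of the maximal ideal with $\{p_i,q_j\}=\delta_{i,j}$ and $\{p_i,p_j\}=\{q_i,q_j\}=0$. Let $C$ be its centralizer. We use two facts.
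\begin{enumerate}
\item[(D1)] Each element of $\hU$ is uniquely a series $\sum c_{\mathbf i,\mathbf j}q^{\mathbf i}p^{\mathbf j}$ with $c_{\mathbf i,\mathbf j}\in C$.
\item[(D2)] Darboux systems of size $\dim G\cdot e$ exist. For any of them, $C$ is equivariantly isomorphic to the completed Rees algebra of $U(\g,e)$, and the Rees algebra itself is the $\C^\times$-finite part of $C$.
\end{enumerate}
The first is Taylor's formula for the commuting derivations $\{p_i,.\}$ and $\{q_i,.\}$. The second is Losev's decomposition theorem \cite{L1} together with uniqueness of quantum slices; see \cite[$\S\S$2.1--2.3]{L2}, where $\g$ has any type. (There the span $V$ of the differentials is fixed. Any other invariant complement to $\g^e$ is obtained from $V$ by an automorphism $\exp\{z,.\}$, where $z$ lifts a $T^e$-invariant element of $V\otimes\g^e$ of Kazhdan degree two.)

By (D1) and (D2), we may regard elements of $\gr U(\g,e)$ as formal functions on $\g$, and test linear independence of their differentials there.

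\subsection{Removing a factor of $\g_0$}\label{sstage}
Suppose that $\k$ and $\g'$ are commuting, mutually orthogonal, reductive algebraic subalgebras of $\g$ such that
$$
\g_0=\k\oplus\g_0'
$$
for a Levi subalgebra $\g_0'$ of $\g'$. Accordingly write $e=e_1+e'$, $h=h_1+h'$ and $f=f_1+f'$. Then $\g_0'$ is a minimal Levi subalgebra of $\g'$ containing $e'$, and $\g'$ embeds in $U(\g,e_1)$ by $\S$\ref{snot}. Put $S_\k:=e_1+\k^{f_1}$. We say that {\em $\k$ lifts} if there are commuting elements $z_1,\dots,z_m\in U(\g,e_1)$, invariant under $\g'+\t^e$, whose symbols restrict to a coordinate system on $S_\k$.

Let $\m_1$ be the subalgebra $\m$ attached to $e_1\in\g$, using a Lagrangian stable under $T^e$ and $\ad h'$. The functionals $(e|.)$ and $(e_1|.)$ agree on $\m_1$. Moreover $\m_1\cap\g^e=0$, because the top $\ad h_1$-component of an element of $\g^e$ centralizes $e_1$. Let $I$ be the left ideal of $\hU$ generated by all $y-(e|y)$ for $y\in\m_1$. It is closed, and $\{I,I\}\subseteq I$.

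\begin{Lemma}\label{straight}
There is a Darboux system of size $2n=\dim G\cdot e_1$ with $I=\sum_i\hU p_i$.
\end{Lemma}

\begin{proof}
Note that $n=\dim\m_1$, and that elements of $I$ have differentials in $\m_1$. Suppose we have a Darboux system of size $2j<2n$ with all $p_i\in I$, and let $C$ be its centralizer. The image of $I$ in $\hU/\sum_i\hU p_i=C[[q_1,\dots,q_j]]$ is closed and stable under $q_i$ and $\partial/\partial q_i=\{p_i,.\}$. By Taylor's formula it contains the constant term of each of its elements.

Take a weight vector $y\in\m_1$ outside the span of the $dp_i$, and let $p_{j+1}\in C\cap I$ be the constant term of $y-(e|y)$. Since each $\{p_i,y\}$ vanishes at $e$, we have $dp_{j+1}\equiv y$ modulo the $dp_i$. Thus $dp_{j+1}\notin\g^e$, so $\{p_{j+1},.\}$ induces a formal vector field on $C/\hbar C$ that does not vanish at the origin. Such a derivation is surjective, and hence $\{p_{j+1},.\}$ is surjective on $C$. So there is $q_{j+1}\in C$ with $\{p_{j+1},q_{j+1}\}=1$, and we may take it homogeneous and in the maximal ideal.

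After $n$ steps the $dp_i$ form a basis of $\m_1$. The matrix expressing the $p_i$ in terms of the generators of $I$ is then invertible.
\end{proof}

\begin{Theorem}\label{stages}
Suppose that $\k$ lifts, that $U(\g',e')$ has a Cartan subalgebra $H'$, and that
\begin{equation}\label{dim}
\dim G\cdot e=\dim G\cdot e_1+\dim G'\cdot e',
\end{equation}
where $G'$ is the connected subgroup with Lie algebra $\g'$. Then $U(\g,e)$ has a Cartan subalgebra.
\end{Theorem}

\begin{proof}
Let $C$ be the centralizer of the system in Lemma~\ref{straight}. Then $\hU/I=C[[q_1,\dots,q_n]]$, and $p_i$ acts on it as $\hbar^2\partial/\partial q_i$. An element of the Rees algebra $U_\hbar(\g,e_1)$ is represented by some $u\in U_\hbar(\g)$ with $Iu\subseteq I$. Thus $u+I$ is killed by all $p_i$, so it equals $\iota(u)+I$ for a unique $\iota(u)\in C$. As $IC\subseteq I$, this defines a homomorphism
$$
\iota:U_\hbar(\g,e_1)\to C.
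$$
It is equivariant once the grading on the source is shifted by the eigenvalues of $\ad h'$. Modulo $\hbar$, the restriction of $\iota(u)$ to $e_1+\g^{f_1}$ is the expansion of the symbol of $u$ at the point $e$.

The composite $U_\hbar(\g')\to U_\hbar(\g,e_1)\to C$ therefore extends to the completion $\hU'$ of $U_\hbar(\g')$ at $e'$, compatibly with the Kazhdan grading for $e'$. Choose a Darboux system of size $\dim G'\cdot e'$ in $\hU'$ and adjoin its image to the $p_i,q_i$. By (\ref{dim}) we get a Darboux system of size $\dim G\cdot e$ in $\hU$; let $C^\circ$ be its centralizer.

By (D2) for $\g'$, the Rees algebra of $U(\g',e')$ maps to $C^\circ$. The $\iota(z_i)$ commute with each other and with the whole image of $\hU'$, so they lie in $C^\circ$ too. Now apply (D2) for $\g$, take $\C^\times$-finite parts and set $\hbar=1$. We obtain a filtered homomorphism
$$
H'\otimes\C[z_1,\dots,z_m]\to U(\g,e)_0.
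$$

To check the hypothesis of Lemma~\ref{crit}, restrict the symbols, viewed as formal functions on $\g$, to $S_\k\times\g'\subseteq e_1+\g^{f_1}$. The generators of $\gr H'$ become functions of the second factor with independent differentials. The symbol of $z_i$ is $G'$-invariant and $0\in\overline{G'\cdot e'}$, so it has the same restriction to $S_\k\times\{e'\}$ as to $S_\k\times\{0\}$. These restrictions are coordinates on $S_\k$. Hence all $\dim\g_0^e$ differentials are independent.
\end{proof}

\subsection{Commuting elements in classical types}
Let $\g=\g(V)$ be the Lie algebra of a non-degenerate form with $\langle v,w\rangle=\epsilon\langle w,v\rangle$, where $\epsilon=\pm1$, and let $X\mapsto X^t$ denote the adjoint. Take dual bases $x_i,x^i$ of $\g$ for $(x|y)=\frac12\tr(xy)$, and put $F:=\sum_ix_i\otimes x^i\in\End V\otimes U(\g)$. The next lemma is a case of Sklyanin's commutativity of transfer matrices \cite{Sk}; see also \cite{NO}. We include the short proof.

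\begin{Lemma}\label{skl}
If $K\in\End V$ satisfies $K^t=\pm K$, the elements $\tr(KF^j)\in U(\g)$ for $j\geq0$ commute.
\end{Lemma}

\begin{proof}
Let $P$ be the flip on $V\otimes V$ and $Q:=(\mathrm{id}\otimes t)(P)$. Using subscripts for tensor positions, we have
$$
PQ=QP=\epsilon Q,\quad X_1Q=X_2^tQ,\quad QX_1=QX_2^t,\quad QX_1Q=\tr(X)Q.
$$
Also $F^t=-F$ and $[F_1,F_2]=[P-Q,F_1]$. For indeterminates $u,v$ put $c:=u+v-\epsilon$ and
$$
Z:=(u-F_1)(c+Q)(v-F_2),\qquad Z':=(v-F_2)(c+Q)(u-F_1).
$$
Expanding gives $Z-Z'=[cP+\epsilon Q,F_1]$ and $PZ-Z'P=(u-v)[cP+\epsilon Q,F_1]$. Hence $(u-v-P)Z=Z'(u-v-P)$.

Invert this relation over $\C((u^{-1}))((v^{-1}))$. With $X:=(u-F_1)^{-1}$, $Y:=(v-F_2)^{-1}$ and $s:=c+\dim V$, it says that $X(s-Q)Y$ and $Y(s-Q)X$ are conjugate by $u-v-P$. So they have the same trace against $K_1K_2$ and against $D:=K_2QK_1=K_1QK_2$, both of which commute with $P$. Put $\Phi(u):=\tr(K(u-F)^{-1})$. Then
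$$
\tr(K_1K_2XY)=\tr(DXQY)=\Phi(u)\Phi(v),\qquad \tr(K_1K_2XQY)=\tr(DXY),
$$
and similarly in the opposite order. Writing $\beta:=[\Phi(u),\Phi(v)]$ and $\gamma:=\tr(D[X,Y])$, the two trace identities become $s\beta=\gamma$ and $s\gamma=\beta$. Thus $\beta=0$.
\end{proof}

We apply this to a corner entry of the resolvent of $F$, as in the Lax operators of \cite{DKV}.

\begin{Lemma}\label{pair}
In $\S$\ref{sstage}, suppose $V=(L\oplus L^*)\perp V'$ with $L,L^*$ isotropic, $\k=\gl(L)$ and $\g'=\g(V')$. Then $\k$ lifts.
\end{Lemma}

\begin{proof}
Here $e_1$ is regular in $\k$. Put $a:=\dim L$. The power sums $\tr_L(x^j)$ for $1\leq j\leq a$ are coordinates on $S_\k$, and those with $j$ even come from $Z(\g)$.

Let $v\in L$ and $w\in L^*$ be non-zero vectors of $h_1$-weight $1-a$, the lowest weight in $V$. Put $E:=\langle w,.\rangle v$ and $K:=E+(-1)^aE^t$. Then $K$ is an $\ad h_1$-eigenvector. It commutes with $\g'+\t^e$ and with all elements of $\g$ of negative $h_1$-weight. The same is therefore true of each $\tr(KF^j)$, so these give commuting invariant elements of $U(\g,e_1)$.

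For odd $j$, the symbol of $\tr(KF^{a-1+j})$ is $2\langle w,x^{a-1+j}v\rangle$. Each $x\in S_\k$ is a Hessenberg matrix in the basis $v,e_1v,\dots,e_1^{a-1}v$ of $L$. Cramer's rule gives
$$
\langle w,(u-x)^{-1}v\rangle=\langle w,e_1^{a-1}v\rangle\,{\det}_L(u-x)^{-1}.
$$
So the symbol restricts to a non-zero multiple of the $j$th complete symmetric function of the eigenvalues. Modulo decomposables this function is $\tr_L(x^j)/j$, so we have supplied the missing coordinates.
\end{proof}

\subsection{Commuting elements from cyclic elements}
For exceptional types we use the quantum shift of argument algebras of \cite{R,FFT}. Let $P_i$ be homogeneous generators of $\C[\g]^G$. That construction gives $G$-equivariant polynomial maps $\g\to U(\g)$, $\mu\mapsto P_{i,j}(\mu)$, homogeneous of degree $j$. For fixed $\mu$ the $P_{i,j}(\mu)$ commute, and $P_{i,j}(\mu)$ has symbol $\partial_\mu^jP_i$ in PBW degree $\deg P_i-j$. The use of $e_1+\mu$ below is familiar from Drinfeld--Sokolov hierarchies; see \cite{EKV}.

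\begin{Lemma}\label{cyclic}
In $\S$\ref{sstage}, suppose $\k$ is semisimple and $e_1$ is regular in $\k$. Suppose $\mu\in\k$ lies in the lowest $\ad h_1$-eigenspace of $\g$, and $\Lambda:=e_1+\mu$ is semisimple with $\k^\Lambda$ central in $\g^\Lambda$. Then $\k$ lifts.
\end{Lemma}

\begin{proof}
As in Lemma~\ref{pair}, the $P_{i,j}(\mu)$ give commuting invariant elements of $U(\g,e_1)$. By Taylor's formula, the span of the differentials of the $\partial_\mu^jP_i$ at $e_1$ contains every $dP_i(\Lambda)$. Since $\Lambda$ is semisimple, the $dP_i(\Lambda)$ span the center of $\g^\Lambda$, which contains $\k^\Lambda$. Finally $\Lambda\in S_\k$, so $\k^\Lambda$ maps isomorphically onto $(\k^{f_1})^*$ by Kostant's theorem. Hence some of the symbols form a coordinate system on $S_\k$.
\end{proof}

\section{Obstructions}

Throughout this section we assume that $U(\g,e)$ has a Cartan subalgebra. Put $B:=\C[S_0]$. Passing to associated graded algebras, we get a Poisson homomorphism $\sigma:B\to\C[S]^{T^e}$ with $\sigma(\phi)|_{S_0}=\phi$.

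\subsection{The normal bundle}
For $\al\in\Phi^e$, let $N_\al:=S_0\times\g_\al^f$ be the $\al$-weight part of the normal bundle of $S_0$ in $S$.

\begin{Lemma}\label{normal}
The bundle $N_\al$ has a flat Poisson connection $\nabla$, that is, it is a representation of the cotangent Lie algebroid of $S_0$. For $\phi\in\C[\g_0]^{G_0}$, the operator $\nabla_\phi$ is a bundle endomorphism of the form
\begin{equation}\label{lin}
\nabla_\phi(x)\,n=[d\phi(x),n]+[\eta(x)n,x]\qquad(x\in S_0,\ n\in\g_\al^f)
\end{equation}
for some polynomial map $\eta:S_0\to\operatorname{Hom}(\g_\al^f,\g_\al)$.
\end{Lemma}

\begin{proof}
For $\phi\in B$, the Hamiltonian vector field of $\sigma(\phi)$ is $T^e$-invariant, hence tangent to $S_0$. Let $\nabla_\phi$ be its Lie derivative on $N_\al$. Since $\sigma$ is a Poisson homomorphism,
$$
\nabla_\phi(\psi n)=\{\phi,\psi\}n+\psi\nabla_\phi n,\quad
\nabla_{\phi\psi}=\phi\nabla_\psi+\psi\nabla_\phi,\quad
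[\nabla_\phi,\nabla_\psi]=\nabla_{\{\phi,\psi\}}.
$$
For the middle identity, note that invariant functions have zero derivative in normal directions. This proves the first claim.

If $\phi$ is $G_0$-invariant then $[x,d\phi(x)]=0$, so $y_{\sigma(\phi)}(x)=d\phi(x)$ for $x\in S_0$. Differentiating (\ref{ham}) at $x$ in the direction $n$ gives (\ref{lin}), with $\eta$ the normal derivative of the equivariant map $y_{\sigma(\phi)}$.
\end{proof}

Transversality of $S$ means that $\g_\al^f$ surjects onto $\g_\al/[x,\g_\al]$. Thus $\nabla_\phi(x)$ lifts the action of $\ad d\phi(x)$ on this quotient.

\subsection{Non-regular factors}

\begin{Theorem}\label{chern}
Let $\s$ be a simple ideal of $\g_0$ in which the component of $e$ is not regular. Then for each $\al\in\Phi^e$, the number of distinct weights of $\s$ in $\g_\al$ is at most $\dim\g_\al^e$.
\end{Theorem}

\begin{proof}
Let $T$ be a maximal torus of $G_0$, with Lie algebra $\t$, and put $\t_\s:=\t\cap\s$. For $\la\in\t$ regular in $\g_0$, let $X_\la:=S_0\cap G_0\cdot\la$. By Slodowy \cite{Sl}, the simultaneous resolution of $S_0$ is a differentiably trivial fibration over $\t$; see also \cite{LNSS}. So $X_\la$ is homotopy equivalent to the Springer fiber of $e$ in $\g_0$, compatibly with the maps to the flag variety. In particular $X_\la$ is a connected symplectic leaf.

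The cotangent algebroid of $\g_0$ is the action algebroid. By (\ref{ham}), that of $S_0$ consists of the pairs $(x,y)\in S_0\times\g_0$ with $[x,y]$ tangent to $S_0$. Over $X_\la$ this is the Atiyah algebroid of the principal $T$-bundle
$$
\mathcal P:=\{g\in G_0\mid g\cdot\la\in S_0\}\to X_\la.
$$
Its isotropy algebra $\t$ acts on $N_\al|_{X_\la}$, the element $d\phi(\la)$ acting by $\nabla_\phi$ for $\phi\in\C[\g_0]^{G_0}$. These operators commute with the whole connection, so their joint eigenvalues are constant along $X_\la$. They form a multiset $\Xi(\la)$ of $\dim\g_\al^e$ elements of $\t^*$, depending continuously on $\la$.

We claim that $\xi|_{\t_\s}$ is a rational weight for each $\xi\in\Xi(\la)$. Let $\mathcal E$ be the generalized $\xi$-eigenbundle, of rank $n$. Then $\det\mathcal E$ is a representation of the Atiyah algebroid on which $\t$ acts by $n\xi$. A connection on $\mathcal P$ with curvature $\Omega$ therefore induces one on $\det\mathcal E$ with curvature $\pm n\xi(\Omega)$. So the characteristic map $\t^*\to H^2(X_\la,\C)$ of $\mathcal P$, which is defined over $\mathbb Q$, sends $n\xi$ to an integral class.

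Restrict this class to the factor of $X_\la$ lying in $\s$. The characteristic map becomes the restriction $\t^*\to\t_\s^*=H^2(\mathcal B,\C)\to H^2(\mathcal B_e,\C)$, where $\mathcal B$ and $\mathcal B_e$ are the flag variety and Springer fiber for $\s$. The last map is non-zero, because $\mathcal B_e$ is projective of positive dimension. It is equivariant for the Springer action of the Weyl group of $\s$, so it is injective. This proves the claim.

The regular elements of $\t$ form a connected set, so by the claim the multiset $\Xi(\la)|_{\t_\s}$ is independent of $\la$. Now let $\beta$ be any weight of $\t$ in $\g_\al$. Adding an element of $\t^e$ to $\la$, we can arrange that $\beta(\la)=0$. Then $\beta$ is a weight of $\g_\al/[\la,\g_\al]$, so $\beta\in\Xi(\la)$ by Lemma~\ref{normal}. Thus all the $\beta|_{\t_\s}$ lie in a single multiset of size $\dim\g_\al^e$.
\end{proof}

\subsection{Standard Levi type}\label{sci}
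Now let $e$ be regular in $\g_0$, so that $\g_0^e$ is abelian of dimension $l:=\operatorname{rank}\g$. Call a finite dimensional $\g_0^e$-module a {\em complete intersection} if it is isomorphic to a quotient of the symmetric algebra $S(\g_0^e)$ that is a local complete intersection ring.

\begin{Theorem}\label{ci}
If $\g_\al$ is a complete intersection, then so is $\g_\al/[e,\g_\al]$.
\end{Theorem}

\begin{proof}
Write $B=\C[\g_0]^{G_0}=\C[\phi_1,\dots,\phi_l]$; the $d\phi_i(e)$ form a basis of $\g_0^e$. Let $R:=B[y_1,\dots,y_l]$. It acts on $N:=B\otimes\g_\al^f$ by $y_i\mapsto\nabla_{\phi_i}$, and on $M:=B\otimes\g_\al$ by $y_i\mapsto\ad d\phi_i(x)$. Since $x$ is the differential of $\frac12(x|x)$, the operator $\ad x$ on $M$ is multiplication by some $\kappa\in R$. By (\ref{lin}), the natural map $N\to K:=M/\kappa M$ is $R$-linear. It is an isomorphism on the fibers at $e\in S_0$, which are both $\g_\al/[e,\g_\al]$.

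The fiber of $R$ at $e$ is $S(\g_0^e)$. Localize at the maximal ideal $\mathfrak p$ of $R$ that supports $\g_\al$. By Nakayama's lemma, one vector of $\g_\al^f$ generates each of $M$, $N$ and $K$. Let $I_M$, $I_N$ and $I_K$ be their annihilators. Since $M$ is flat over $B$, generators of the annihilator of $\g_\al$ lift to generators of $I_M$. So $I_M$ has $l$ generators, and $I_K=I_M+R\kappa$ has $l+1$.

Let $J$ be the annihilator of $\g_\al/[e,\g_\al]$ in the localization of $S(\g_0^e)$. We have $I_N\subseteq I_K$, and both ideals map onto $J$. Suppose $J$ needs more than $l$ generators. Then $I_K/\mathfrak pI_K\to J/\mathfrak pJ$ is bijective, so $I_N=I_K$ by Nakayama's lemma, and $N\cong K$. This is impossible. Indeed $N$ is non-zero and torsion-free over $B$, while $K$ is torsion, because $\ad(e+t)$ is invertible on $\g_\al$ for $t\in\t^e$ with $\al(t)\neq0$.
\end{proof}

To apply this, recall Ginzburg's theorem \cite{Gi} (see also \cite{YZ}): under the geometric Satake equivalence, the enveloping algebra of the centralizer of a regular nilpotent element acts as the cohomology ring of the dual affine Grassmannian. Hence a minuscule representation of $[\g_0,\g_0]$ is cyclic over $S(\g_0^e)$ and is the cohomology ring of a partial flag variety. So tensor products of minuscule representations of the simple factors are complete intersections.

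We write $V_a$ for the natural module of a factor of type $A_{a-1}$, or its dual. If $V$ is a module for the other factors, the cokernel of $e$ on $V\otimes V_a$ is $V/e^aV$. For example, the natural module $V$ of $\so_{2m}$ with $m\geq2$ is $\C[u,y]/(uy,\,y^2-u^{2m-2})$, where $u=e$ and $y$ links the two Jordan blocks. So
\begin{equation}\label{quadric}
V/e^aV=\C[u,y]/(u^a,\,uy,\,y^2)\qquad(2\leq a\leq 2m-2),
\end{equation}
which is not a complete intersection.

\section{The classification}

We now put the constructions and the obstructions together.

\subsection{Classical types}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $V=\bigoplus_i(L_i\oplus L_i^*)\perp W$, where $L_i$ is an isotropic Jordan block of size $a_i$ and $W$ has Jordan type $(b_1,\dots,b_k)$. Then $\g_0=\bigoplus_i\gl(L_i)\oplus\g(W)$.

For existence we use induction on $N$. Suppose $V=V''\perp V'$ is an $e$-stable decomposition in which every block of $V''$ is at least as large as every block of $V'$. Let $e_1$ be the component of $e$ in $\g(V'')$, and put $\g':=\g(V')$. We have $\g=\g(V'')\oplus\g'\oplus(V''\otimes V')$. A tensor product of Jordan blocks of sizes $p$ and $q$ has $\min(p,q)$ blocks, so $e$ and $e_1$ have kernels of equal dimension on $V''\otimes V'$. This gives (\ref{dim}).

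If some $a_i$ is a largest part, take $V'':=L_i\oplus L_i^*$. Whichever of (1)--(3) holds for $e$ also holds for $e'$, so we are done by Lemma~\ref{pair} and Theorem~\ref{stages}. Otherwise $b_1$ exceeds every $a_i$.
\begin{itemize}
\item In case (1), take $V'':=W$ and $\k:=\g(W)$. The functions $\tr(x^{2j})$ with $2\leq 2j\leq b_1$ are coordinates on $S_\k$ and come from $Z(\g)$. So $\k$ lifts, and Theorem~\ref{stages} applies.
\item In case (2) we have $r=0$, and $\pi$ is the identity.
\item In case (3) we have $\g_0=\gl_1^r\oplus\so_{b_1+1}$. Lemma~\ref{one} applies, with the Pfaffian as the extra generator.
\end{itemize}

Conversely, suppose there is a Cartan subalgebra and $k\geq2$. Each $L_i\otimes W$ is one of the spaces $\g_\al$. If $k=2$ and $b_2=1$, then $e$ is regular in $\g_0$ and $\g(W)=\so_{2m}$ with $b_1=2m-1$. Theorem~\ref{ci} and (\ref{quadric}) exclude $1<a_i<b_1$, so (3) holds. In all other cases $\g(W)$ is simple and the component of $e$ in it is not regular. Since $W$ has $\sum_jb_j$ distinct weights, Theorem~\ref{chern} gives $\sum_jb_j\leq\sum_j\min(a_i,b_j)$. So (2) holds.
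\end{proof}

The same induction recovers the known result for $\gl_N$: remove one largest block at a time, and lift $\k=\gl(V'')$ using $Z(\g)$.

\subsection{Exceptional types}
We prove Theorem~\ref{B} in three steps. Orbit data are taken from \cite[$\S$13.1]{C}, and simple roots are numbered as in Bourbaki.

\medskip\noindent{\em Step 1: existence.}
If $e$ is regular in $\g_0$, the hypothesis of Lemma~\ref{one} says that the complex cohomology of the partial flag variety of $\q$ is generated by $H^2$ and one more class. Because of the quadratic invariant, this holds if $[\g_0,\g_0]$ has rank at most two. It also holds for $B_3$ and $C_3$ in $F_4$ and for $D_5$ in $E_6$, where the cohomology is well known to be generated by one class in degree $2$ and one in degree $8$.

In the remaining cases we use Theorem~\ref{stages}, with $\g'$ the centralizer of $\k$. For $(3A_1)''$ take $\k:=[\g_0,\g_0]$, so that $e'=0$. The lowest eigenvalue of $\ad h$ is $-2$. If $\mu$ is a generic combination of the three negative root vectors of $\k$, then $e+\mu$ is a generic semisimple element of $\k$, and Lemma~\ref{cyclic} applies.

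Otherwise let $\k$ be a simple factor of $\g_0$ of largest rank. It is $\mathfrak{sl}_p$ with $p\in\{3,5,7\}$. As a $\k$-module, $\g/\k$ is a sum of exterior powers $\Lambda^jV_p$, and $j(p-j)\leq2p-2$. So the lowest root vector $\mu$ of $\k$ has the lowest $h_1$-weight in $\g$. Up to scale, $\Lambda=e_1+\mu$ has as eigenvalues on $V_p$ the $p$th roots of unity. Since $p$ is prime, no non-zero rational weight of $\k^\Lambda$ vanishes on $\Lambda$. Hence $\k^\Lambda$ is central in $\g^\Lambda$, and $\k$ lifts by Lemma~\ref{cyclic}.

If $e'=0$ we are done. The other cases are as follows, with the dimensions of $G\cdot e_1$ and $G'\cdot e'$ in parentheses.
$$
\begin{array}{c|l|c|l|l}
\g&\k&[\g',\g']&e'&\dim G\cdot e\\\hline
F_4&A_2\,(30)&\widetilde A_2&\widetilde A_1\,(4)&34\\
E_6&A_2\,(42)&2A_2&A_1\,(4),\ 2A_1\,(8),\ A_2\,(6)&46,50,48\\
E_6&A_4\,(60)&A_1&A_1\,(2)&62\\
E_7&A_2\,(66)&A_5&A_1\,(10),\ 2A_1\,(16)&76,82\\
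&&&3A_1\,(18),\ A_2\,(18)&84,84\\
E_7&A_4\,(100)&A_2&A_1\,(4),\ A_2\,(6)&104,106\\
E_8&A_2\,(114)&E_6&A_1\,(22),\ 2A_1\,(32),\ A_2\,(42)&136,146,156\\
E_8&A_4\,(180)&A_4&A_1\,(8),\ 2A_1\,(12)&188,192\\
&&&A_2\,(14),\ A_2+A_1\,(16)&194,196\\
E_8&A_6\,(210)&A_1&A_1\,(2)&212
\end{array}
$$
In each case (\ref{dim}) holds. Also $U(\g',e')$ has a Cartan subalgebra, either because $\g'$ is of type A or by Lemma~\ref{one}.

\medskip\noindent{\em Step 2: orbits not of standard Levi type.}
Here $e$ is non-regular in a simple factor $\s$ of $\g_0\neq\g$, of type $C_3$, $D_n$, $E_6$ or $E_7$. There is at most one other simple factor, of type $A_1$ or $A_2$. A simple root adjacent to the diagram of $\s$ gives $\g_\al=V\otimes V_a$, where $a\leq3$ and $V$ is a non-trivial $\s$-module with $\dim V$ distinct weights. In each case $\ad h$ has an eigenvalue $\geq6$ on $\s\subseteq\End V$, so $V$ has a Jordan block of size at least $4$. Therefore $\dim\g_\al^e=\dim V/e^aV<\dim V$, and Theorem~\ref{chern} rules out a Cartan subalgebra.

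\medskip\noindent{\em Step 3: the other orbits of standard Levi type.}
For each of these we exhibit a space $\g_\al$ violating Theorem~\ref{ci}. Each entry below applies in every $E_n$ that contains the nodes involved. In the first table, $\g_\al$ is the module $V\otimes V_a$ of (\ref{quadric}).
$$
\begin{array}{l|l|c|c}
\text{label}&\text{nodes of }\g_0&\al&(m,a)\\\hline
3A_1,\ 4A_1,\ A_2+3A_1&235,\ 2357,\ 23578&\al_4&(2,2)\\
A_3+A_1,\ A_3+2A_1&1245,\ 12457&\al_3&(3,2)\\
A_3+A_2,\ 2A_3&23467,\ 234678&\al_5&(3,3),(3,4)\\
A_3+A_2+A_1&123567&2\al_4&(3,3)\\
D_4+A_1,\ D_4+A_2&23457,\ 234578&\al_6&(4,2),(4,3)\\
D_5+A_1&234568&\al_7&(5,2)\\
D_5+A_2&1234578&2\al_6&(5,3)
\end{array}
$$

A finite dimensional graded complete intersection has a symmetric Hilbert function. For $\g_\al/[e,\g_\al]$, graded by $\ad h$, this would mean that the multiset of Jordan block sizes of $e$ on $\g_\al$ is symmetric about its mean. That fails for the following tensor products of minuscule modules.
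$$
\begin{array}{l|l|c|l|l}
\text{label}&\text{nodes of }\g_0&\al&\g_\al&\text{block sizes}\\\hline
2A_2+A_1&12356&\al_4&V_3\otimes V_3\otimes V_2&6,4,4,2,2\\
2A_2+2A_1&123568&\al_4&V_3\otimes V_3\otimes V_2&6,4,4,2,2\\
A_5&13456&\al_2&\Lambda^3V_6&10,6,4\\
D_6&234567&\al_1&\C^{32}&16,10,6\\
A_4+A_3&1234678&\al_5&\Lambda^2V_5\otimes V_4&10,8,6,6,4,4,2\\
A_7&1345678&\al_2&\Lambda^3V_8&16,12,10,8,6,4\\
D_7&2345678&\al_1&\C^{64}&22,16,12,10,4\\
E_6+A_1&1234568&\al_7&\C^{27}\otimes V_2&18,16,10,8,2\\
E_7&1234567&\al_8&\C^{56}&28,18,10
\end{array}
$$

Two labels remain. For $A_5+A_1$, with nodes $124567$ and $\al=\al_3$, we have $\g_\al=\Lambda^2V_6\otimes V_2$. Here $\Lambda^2V_6$ is the cohomology ring of the Grassmannian of planes in $\C^6$, namely
$$
\C[u,y]/(u^5-4u^3y+3uy^2,\ u^6-5u^4y+6u^2y^2-y^3),
$$
with $e$ acting as $u$. Its quotient by $u^2$ is $\C[u,y]/(u^2,uy^2,y^3)$.

For $\widetilde A_2+A_1$ in $F_4$, the omitted simple root gives $\g_\al=S^2V_3\otimes V_2$. In terms of power sums in two variables, $S^2V_3$ is the complete intersection $\C[p_1,p_2]/(p_3,p_4)$, with $e$ acting as $p_1$. Its quotient by $p_1^2$ is $\C[p_1,p_2]/(p_1^2,p_1p_2,p_2^2)$.

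Neither quotient is a complete intersection. We have now accounted for every conjugacy class of proper Levi subalgebras other than the thirteen excluded ones, and Theorem~\ref{B} is proved. \qed

\end{document}
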